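\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3.5cm,bottom=3.5cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}_{t,x}}

\title{An elementary proof of the massless electron limit with external magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a three-dimensional plasma of collisionless ions and Fokker-Planck electrons in a bounded external magnetic field. Herda proved that, as the mass ratio vanishes, it is governed by a Vlasov equation coupled to an anisotropic drift-diffusion equation. We give a simpler proof under the same assumptions.

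We work with the single unknown $\sqrt{1+f_e/M}$, where $M$ is the Maxwellian. Two of its moment equations give both the strong compactness of the density and the limit current. No averaging lemma or logarithmic Sobolev inequality is used, and no renormalization parameter has to be removed. We also construct the renormalized solutions directly.

\smallskip
\noindent\textsc{Keywords.} Massless electrons; Vlasov-Poisson-Fokker-Planck; magnetic field; diffusion limit; renormalized solutions.

\smallskip
\noindent\textsc{AMS subject classifications.} 35Q83, 35Q84, 35B25, 82D10.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Electrons are much lighter than ions, and a kinetic description of both species involves widely separated time scales. On the time scale of the ions, one would like to describe the electrons by their density alone. Herda \cite{H} justified such a reduction for a magnetized plasma, for large data of finite free energy and on any bounded time interval. The purpose of this paper is to prove his theorem by simpler means.

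\subsection{The mathematical model}

Let $\e^2$ be the mass ratio. Fix $T<\infty$, put $Q=(0,T)\times\R^3$, and let $B\in L^\infty(Q;\R^3)$ be the magnetic field. In the scaling of \cite{H}, the ion and electron distribution functions solve
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\partial_tf_i+v\cdot\nabla_xf_i+(v\wedge B-\nabla_x\phi)\cdot\nabla_vf_i=0,\\
&\e\partial_tf_e+v\cdot\nabla_xf_e=\frac1\e\nabla_v\cdot J(f_e)+\Big(\frac1\e\,v\wedge B-\nabla_x\phi\Big)\cdot\nabla_vf_e,\\
&\phi=\Phi*(n_i-n_e),
\end{aligned}
\right.
\end{equation}
where $J(f)=vf+\nabla_vf$ and $\Phi(x)=1/(4\pi|x|)$. We add a superscript $\e$ only when $\e$ varies. For $\alpha\in\{i,e\}$, the densities, the currents and the Maxwellian are
\[
n_\alpha=\int f_\alpha\,dv,\qquad j_i=\int vf_i\,dv,\qquad j_e=\frac1\e\int vf_e\,dv,\qquad M(v)=(2\pi)^{-3/2}e^{-|v|^2/2}.
\]
The free energy is $U=K+E+S$ and its dissipation is $D$, where
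\[
K=\frac12\iint|v|^2(f_i+f_e),\qquad E=\frac12\int|\nabla_x\phi|^2,\qquad S=\iint f_e\ln f_e,\qquad D=\frac1{\e^2}\iint\frac{|J(f_e)|^2}{f_e}.
\]

These quantities do not control the product $f_e\nabla_x\phi$, so the electron equation is renormalized in the manner of DiPerna and Lions \cite{DL}. With $G=f_e+\lambda M$, multiplication by $\beta'(G)$ formally gives
\begin{equation}\label{ren}
\begin{aligned}
(\e\partial_t+v\cdot\nabla_x)\beta(G)={}&\frac1\e\nabla_v\cdot\big(\beta'(G)J(f_e)\big)-\frac1\e\beta''(G)\nabla_vG\cdot J(f_e)\\
&+\beta'(G)\Big(\frac1\e\,v\wedge B-\nabla_x\phi\Big)\cdot\nabla_vf_e.
\end{aligned}
\end{equation}
Call $\beta\in C^2([0,\infty))$ \emph{admissible} if $\sqrt{1+s}\,|\beta'(s)|+(1+s)|\beta''(s)|$ is bounded. Throughout, equations hold in the sense of distributions, and local spaces in $(t,x)$ or $(t,x,v)$ include the time $t=0$. The next definition restates \cite[Definition 1.1]{H}.

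\begin{defi}\label{D1}
A \emph{solution} of \eqref{sys} with data $f_i^\ini,f_e^\ini$ is a triplet $(f_i,f_e,\phi)$, with $f_\alpha\ge0$ and $\phi=\Phi*(n_i-n_e)$, such that:
\begin{enumerate}
\item[\textbf{1)}] $f_i\in L^\infty_t(L^1_{x,v}\cap L^\infty_{x,v})$, $f_e\in L^\infty_tL^1_{x,v}$, $\nabla_x\phi\in L^\infty_tL^2_x$ and $\nabla_v\sqrt{f_e}\in L^2_{t,x,v}$;
\item[\textbf{2)}] the ion equation holds with initial datum $f_i^\ini$;
\item[\textbf{3)}] \eqref{ren} holds for $\lambda=0$ and every admissible $\beta$, with initial datum $\beta(f_e^\ini)$;
\item[\textbf{4)}] \eqref{ren} holds for every $\lambda>0$ and $\beta(s)=\sqrt s$;
\item[\textbf{5)}] $f_i$ and these functions $\beta(G)$ are continuous from $[0,T)$ to $\mathcal D'(\R^6)$.
\end{enumerate}
\end{defi}

\begin{defi}\label{D2}
A solution is a \emph{free energy solution} if $\|f_i\|_\infty\le\|f_i^\ini\|_\infty$, if
\begin{equation}\label{cont}
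\partial_tn_\alpha+\nabla_x\cdot j_\alpha=0,\qquad\alpha\in\{i,e\},
\end{equation}
with initial data $n_\alpha^\ini=\int f_\alpha^\ini dv$, and if for almost every $t$ the integrals in $U(t)$ converge absolutely and
\begin{equation}\label{free}
U(t)+\int_0^tD\,ds\le U^\ini.
\end{equation}
\end{defi}

\subsection{Main result}

Define the bounded matrix $A(t,x)$ by $A\xi=\xi+\xi\wedge B$. Since $A\xi\cdot\xi=|\xi|^2$, it is invertible and $|A^{-1}|\le1$. The limit system is
\begin{equation}\label{lim}
\left\{
\begin{aligned}
&\partial_tf_i+v\cdot\nabla_xf_i+(v\wedge B-\nabla_x\phi)\cdot\nabla_vf_i=0,\\
&\partial_tn_e+\nabla_x\cdot j_e=0,\qquad j_e=-A^{-1}(\nabla_xn_e-n_e\nabla_x\phi),\\
&\phi=\Phi*(n_i-n_e),\qquad f_i(0)=f_i^\ini,\qquad n_e(0)=n_e^\ini.
\end{aligned}
\right.
\end{equation}

\begin{defi}\label{D3}
As in \cite{H}, a \emph{weak solution} of \eqref{lim} is a distributional solution with
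\[
0\le f_i\in L^\infty_t(L^1_{x,v}\cap L^\infty_{x,v}),\qquad0\le n_e\in L^\infty_tL^1_x,\qquad\nabla_x\phi\in L^\infty_tL^2_x,\qquad n_e\nabla_x\phi\in L^1_\loc,
\]
such that $f_i$ and $n_e$ are continuous from $[0,T)$ to $\mathcal D'$.
\end{defi}

Our assumptions on the data are (A1)--(A4) of \cite{H}:
\begin{equation}\label{data}
\begin{gathered}
0\le f_i^\ini\in L^1\cap L^\infty,\qquad0\le f_e^\ini\in L^1,\qquad\iint f_i^\ini=\iint f_e^\ini,\\
\sum_\alpha\iint f_\alpha^\ini\big(|x|+|v|^2+|\ln f_\alpha^\ini|\big)+\int|\nabla\Phi*(n_i^\ini-n_e^\ini)|^2<\infty.
\end{gathered}
\end{equation}

\begin{theo}\label{main}
Assume \eqref{data}. For every $\e>0$, system \eqref{sys} has a free energy solution. Every sequence of free energy solutions with $\e\to0$ has a subsequence along which
\[
\begin{aligned}
&f_i^\e\longrightarrow f_i&&\text{weakly-$\star$ in }L^\infty((0,T)\times\R^6),\\
&f_e^\e\longrightarrow n_eM&&\text{strongly in }L^1((0,T)\times\R^6),\\
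&\nabla_x\phi^\e\longrightarrow\nabla_x\phi&&\text{strongly in }L^\infty(0,T;L^p(\R^3))\text{ for }1<p<2,\text{ and in }L^\infty(0,T;L^1_\loc(\R^3)),
\end{aligned}
\]
where $(f_i,n_e,\phi)$ is a weak solution of \eqref{lim}.
\end{theo}

\begin{rema}
This is \cite[Theorem 1.6]{H}, with two points of its wording made precise.
\begin{enumerate}
\item[\textbf{(a)}] The printed statement refers only to Definition \ref{D1}, but convergence is proved there for the \emph{physical solutions} of \cite[Definition 3.2]{H}. These satisfy the conditions of Definition \ref{D2} and some others, so they are all covered here. Neither proof applies without \eqref{free}.
\item[\textbf{(b)}] The convergence of the field is printed in $L^2_tL^p_x$ and proved in $L^2_tL^p_{\loc,x}$, for $1\le p<2$; see \cite[Proposition 4.3]{H}. Ours is uniform in time, and global in space when $p>1$. Global convergence for $p=1$ is false in general (Remark \ref{p1}).
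\end{enumerate}
\end{rema}

Without magnetic field and moving ions, the diffusion limit goes back to Poupaud and Soler \cite{PS} and Goudon \cite{G}. El Ghani and Masmoudi \cite{EM} treated renormalized solutions in any dimension by the method of Masmoudi and Tayeb \cite{MT}, which is also the method of \cite{WLL} and \cite{H}. Later approaches give stronger convergence under stronger assumptions. Blaustein \cite{B} considers strong solutions with weighted $L^p$ data, $p>3$, a fixed bounded ion background and no magnetic field. Zhong \cite{Z} and Fang and Qi \cite{FQ} work near equilibrium. The recent compactness proof of Bouin, Dolbeault and Mellet \cite{BDM}, for a nonlinear Fokker-Planck operator, again uses velocity averaging. We know of no earlier proof of the limit in the generality of \cite{H} other than the original one.

That proof has four stages. The logarithmic Sobolev and Csisz\'ar-Kullback inequalities show that $f_e$ is close to a local Maxwellian. An averaging lemma, applied to a first family of renormalizations, gives compactness. The current is identified through a second family $\sqrt{f_e+\lambda M}$, weighted estimates on a fluctuation, and the limit $\lambda\to0$. Finally, an $L^{5/3}$ estimate and a bootstrap give a meaning to $n_e\nabla_x\phi$.

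We replace the first three stages by one computation, at the fixed value $\lambda=1$. Let $u$ and $q$ be the Gaussian averages of $w=\sqrt{1+f_e/M}$ and of $\e^{-1}\nabla_vw$. Up to small errors, $n_e=u^2-1$ and $j_e=2uq$. Moreover, in a sense made precise in Proposition \ref{moments},
\[
\partial_tu+\nabla_x\cdot q=O(1),\qquad\nabla_xu-\frac12\Big(u-\frac1u\Big)\nabla_x\phi+Aq=o(1).
\]
These two relations make $u$ compact, by Plancherel's theorem. The second one, multiplied by $2u$, is already the formula for $j_e$ in \eqref{lim}. The fourth stage reduces to one $H^1$ estimate, which justifies this multiplication.

Several ingredients come from earlier work. The renormalization $\sqrt{f+\lambda M}$ and the use of the repulsive sign in the Poisson equation are from \cite{MT,EM}. The bound on the current by the dissipation is from \cite{PS}, and the use of $(v\wedge B)\cdot v=0$ to control the magnetic term is from \cite{H}. Deducing compactness from two moment equations is the compensated compactness approach to diffusion limits \cite{MM,LT,DMOS}. In particular, Lemma \ref{ell} is an elementary variant of the Murat-Tartar div-curl lemma \cite{Mu}; see \cite{CDM} for a general version allowing $L^1$ sources. Our observation is that the moments of $w$ fit this approach, although $f_e$ is only bounded in $L\ln L$.

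Section \ref{s2} collects the standard bounds and the compactness of the field. Section \ref{s3} proves existence, for which \cite{H} refers to the single-species literature. The convergence proof does not depend on that section and occupies Sections \ref{s4} to \ref{s6}.

\section{A priori estimates}\label{s2}

We state two lemmas in a form that serves both for existence and for the limit $\e\to0$.

\begin{lem}[Uniform bounds]\label{bounds}
Let $0\le f_\alpha\in L^\infty_tL^1_{x,v}$ satisfy \eqref{cont} with initial densities $n_\alpha(0)$, and let $\nabla_v\sqrt{f_e}\in L^2$. Assume that for almost every $t$, with absolutely convergent integrals,
\[
\int(1+|x|)n_\alpha(0)\le C_0,\qquad f_i\le C_0,\qquad K(t)+S(t)+\int_0^tD\le C_0.
\]
Then both masses are conserved. Moreover, for almost every $t$ and a constant $C=C(C_0,T)$,
\begin{equation}\label{unif}
\sum_\alpha\Big(\iint(1+|x|+|v|^2)f_\alpha(t)+\|j_\alpha\|_{L^2_tL^1_x}\Big)+\iint f_e|\ln f_e|(t)+\|n_i(t)\|_{5/3}+\int_0^TD\le C.
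\end{equation}
\end{lem}

\begin{proof}
Since $j_e=\e^{-1}\int J(f_e)\,dv$, we have $\|j_e\|_1^2\le\|n_e\|_1D$. Thus $j_e$ is integrable on $(0,t)\times\R^3$ for $t<T$. Testing \eqref{cont} with truncations of $1$ and $|x|$ gives the conservation of the electron mass and
\[
\int|x|n_e(t)\le C_0+\Big(C_0T\int_0^tD\Big)^{1/2}.
\]
For $s,\omega\ge0$ one has
\begin{equation}\label{young}
-s\ln s\le\omega s+e^{-\omega}.
\end{equation}
With $\omega=|x|+|v|^2/8$, this yields
\[
\iint f_e|\ln f_e|\le S+\frac K2+2\int|x|n_e+C\le S+\frac K2+\frac12\int_0^tD+C\le C-\frac K2-\frac12\int_0^tD.
\]
This bounds $K$ and all the electron terms. For the ions, $\|j_i\|_1^2\le2K\|n_i\|_1$ gives the mass, the current and the first moment in the same way. Finally, optimizing $n_i\le CR^3+R^{-2}\int|v|^2f_i\,dv$ in $R$ gives $n_i^{5/3}\le C\int|v|^2f_i\,dv$.
\end{proof}

Free energy solutions therefore satisfy \eqref{unif} uniformly in $\e$. By \eqref{free}, their fields are also bounded in $L^\infty_tL^2_x$.

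\begin{lem}[Weak limits and the field]\label{weak}
Let $(f_i^k,f_e^k)$ satisfy the assumptions of Lemma \ref{bounds} with the same $C_0$ and any $\e_k>0$. Along a subsequence, $f_\alpha^k\rightharpoonup f_\alpha$ weakly in $L^1((0,T)\times\R^6)$, and the limit densities $n_\alpha$ are weakly continuous from $[0,T]$ to $L^1_x$. Moreover, $\nu^k=(n_i^k-n_e^k)-(n_i-n_e)$ satisfies
\begin{equation}\label{field}
\nabla\Phi*\nu^k-\Big(\int\nu^kdx\Big)\nabla\Phi\longrightarrow0\quad\text{in }L^\infty(0,T;L^p(\R^3)),\qquad1<p<3/2,
\end{equation}
where $\int\nu^kdx$ does not depend on $t$ and tends to $0$.
\end{lem}

\begin{proof}
The weak convergence follows from \eqref{unif} and the Dunford-Pettis theorem, and it implies the convergence of the conserved masses. The same theorem places $f_\alpha^k(t)$, hence $n_\alpha^k(t)$, in a fixed weakly compact subset of $L^1$ for almost every $t$. For $\chi\in C_c^\infty(\R^3)$, the functions $t\mapsto\int\chi n_\alpha^k$ are bounded in $H^1(0,T)$ by \eqref{cont}, so they converge uniformly. These two facts give $n_\alpha$ a weakly continuous representative.

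The left side of \eqref{field} is $\int\Gamma(y)\nu^k(t,y)\,dy$, where $\Gamma(y)=\nabla\Phi(\cdot-y)-\nabla\Phi$. The function $\Gamma(y)$ has singularities of order $2$ and decays like $|x|^{-3}$, so it lies in $L^p$. By scaling,
\[
\|\Gamma(y)-\Gamma(y')\|_p=c_p|y-y'|^{3/p-2},\qquad0<3/p-2<1.
\]
Thus $\Gamma$ is continuous and grows sublinearly. Given $\eta>0$, a fine partition of unity on a large ball provides finitely many $\chi_m\in C_c^\infty$ and points $y_m$ such that $\|\Gamma(y)-\sum_m\chi_m(y)\Gamma(y_m)\|_p\le\eta(1+|y|)$ on $\R^3$. Hence
\[
\Big\|\int\Gamma\,\nu^k(t)\,dy\Big\|_p\le\sum_m\|\Gamma(y_m)\|_p\Big|\int\chi_m\nu^k(t)\,dy\Big|+C\eta,
\]
and the sum tends to $0$ uniformly in $t$.
\end{proof}

\section{Existence of solutions}\label{s3}

Here $\e$ is fixed. Once the field is known, the electron equation is linear and preserves order. We use this to obtain $f_e$ as an increasing limit of bounded solutions, for which renormalization is the classical chain rule below. A related splitting into bounded pieces is used for the Vlasov-Poisson system by Ambrosio, Colombo and Figalli \cite{ACF}.

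\begin{lem}\label{chain}
Let $G\ge0$ be bounded and solve $(\e\partial_t+v\cdot\nabla_x)G=\nabla_v\cdot Y+Z$, with $\nabla_vG,Y\in L^2_\loc$ and $Z\in L^1_\loc$. Then $G\in C([0,T);L^2_\loc)$. For $\beta\in C^2([0,\infty))$, one has, with initial datum $\beta(G(0))$,
\[
(\e\partial_t+v\cdot\nabla_x)\beta(G)=\nabla_v\cdot(\beta'(G)Y)-\beta''(G)\nabla_vG\cdot Y+\beta'(G)Z.
\]
\end{lem}

\begin{proof}
Mollify in $(t,x)$ only, using later times. This commutes with the equation. The mollified function $G_\eta$ is bounded and is $H^1_\loc$ in all variables, so the formula holds for $(G_\eta,Y_\eta,Z_\eta)$. It also holds for the differences $W=G_\eta-G_{\eta'}$, with $\beta(s)=s^2$. For $\chi\in C_c^\infty(\R^6)$, it shows that $\iint\chi^2W^2$ tends to $0$ in $W^{1,1}_\loc([0,T))$, hence locally uniformly, as $\eta,\eta'\to0$. So $G_\eta\to G$ in $C([0,T);L^2_\loc)$. Since $\nabla_vG_\eta$ and $Y_\eta$ converge in $L^2_\loc$ and $Z_\eta$ converges in $L^1_\loc$, every term passes to the limit.
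\end{proof}

\begin{prop}\label{exist}
Under \eqref{data}, system \eqref{sys} has a free energy solution with $f_e\in C([0,T);L^1_\loc)$.
\end{prop}

\begin{proof}
\textbf{Step 1: a smooth system.} Let $\rho_k\ge0$ be even, compactly supported mollifiers on $\R^3$. Let $B_k\in C_c^\infty$ be uniformly bounded and converge to $B$ almost everywhere, and let $\zeta\in C_c^\infty(\R^3)$ be radial and equal to $1$ near $0$. In \eqref{sys}, replace $\Phi$, $v\wedge B$ and $f_\alpha^\ini$ by
\[
\Phi_k=\rho_k*\rho_k*\Phi,\qquad b_k=\zeta(v/k)\,v\wedge B_k,\qquad P_kf_\alpha^\ini=(\rho_k\otimes\rho_k)*(\mathbf 1_{|x|+|v|\le k}f_\alpha^\ini).
\]
This system is solved by the usual iteration \cite{Do,Sz}. Given a field $F$ bounded with all its $x$-derivatives, transport the data along the characteristics. For the electrons these solve a stochastic equation with additive noise, and one averages over the noise. The two flows have Jacobians $1$ and $e^{-3t/\e^2}$. The solutions are therefore non-negative Schwartz functions of $(x,v)$ with constant mass, and their suprema grow at most by the factors $1$ and $e^{3t/\e^2}$. The new field $\mathcal TF=\nabla\Phi_k*(n_i-n_e)$ is bounded with all its $x$-derivatives, independently of $F$. For fields obeying these bounds, Gronwall's lemma on the characteristics gives
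\[
\|\mathcal TF(t)-\mathcal T\tilde F(t)\|_\infty\le C_k\int_0^t\|F-\tilde F\|_\infty\,ds.
\]
So the iterates converge on $[0,T]$ to a solution $(f_i^k,f_e^k,\phi^k)$.

Put $E_k=\frac12\|\rho_k*\nabla\Phi*(n_i^k-n_e^k)\|_2^2$. Equation \eqref{cont} holds and gives $E_k'=\int\nabla_x\phi^k\cdot(j_i^k-j_e^k)$. Since $v\cdot b_k=0$ and $\nabla_v\cdot b_k=0$, integration by parts gives
\[
K_k'=-E_k'-\frac1{\e^2}\iint v\cdot J(f_e^k),\qquad S_k'=-\frac1{\e^2}\iint\frac{\nabla_vf_e^k}{f_e^k}\cdot J(f_e^k).
\]
Hence $U_k=K_k+E_k+S_k$ satisfies $U_k(t)+\int_0^tD_k=U_k(0)$.

We claim that $\limsup U_k(0)\le U^\ini$. The kinetic energy converges, and Jensen's inequality handles the entropy. For the electric energy, $n_i^\ini\in L^1\cap L^{5/3}$ gives $\nabla\Phi*n_i^\ini\in L^2$, so $\nabla\Phi*n_e^\ini\in L^2$ too. Recall that $\|\nabla\Phi*n\|_2^2=\iint\Phi(x-y)n(x)n(y)$ for $n\ge0$. By dominated convergence, the parts of $n_\alpha^\ini$ removed by the cutoff have fields tending to $0$ in $L^2$. Mollification does not increase the $L^2$ norm, and the claim follows.

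\medskip\noindent\textbf{Step 2: weak limits.} Lemmas \ref{bounds} and \ref{weak} provide limits $f_i,f_e$, and $\nabla_x\phi^k\to\nabla_x\phi$ in $L^1_\loc$, where $\phi=\Phi*(n_i-n_e)$. Also $b_k\to v\wedge B$ in $L^1_\loc$, and $f_i^k\le\|f_i^\ini\|_\infty$. The ion equation therefore passes to the limit, and it gives $f_i$ a weakly-$\star$ continuous representative. Equation \eqref{cont} passes to the limit by the bound on second moments.

Multiply the free energy identity by a bounded non-negative function of time and integrate. Each term on the left is lower semicontinuous under our weak convergences, by convexity. For the entropy, use \eqref{young} with $\omega=(|x|+|v|)^{1/2}$: the integrand $f\ln f+\omega f+e^{-\omega}$ is convex and non-negative, and the integral of $\omega f_e^k$ converges by \eqref{unif}. We obtain \eqref{free}, and with it
\[
2\nabla_v\sqrt{f_e}=J(f_e)/\sqrt{f_e}-v\sqrt{f_e}\in L^2.
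\]

\medskip\noindent\textbf{Step 3: bounded solutions below $f_e$.} For $l\in\{0,1,\dots,\infty\}$, let $g^{k,l}$ solve the linear electron equation with coefficients $b_k,\nabla_x\phi^k$ and datum $P_k\min(f_e^\ini,l)$. Then $g^{k,0}=0$, $g^{k,\infty}=f_e^k$ and $g^{k,l}\le le^{3T/\e^2}$. For $l>m$, the difference $g=g^{k,l}-g^{k,m}$ is a non-negative solution with datum at most $P_k(f_e^\ini-m)_+$. The function $H(s)=(1+s)\ln(1+s)-s$ is non-negative, increasing and convex, and
\[
\e^2\frac d{dt}\iint H(g)+\iint\frac{|\nabla_vg|^2}{1+g}=3\iint\big(g-\ln(1+g)\big)\le3\iint g.
\]
Mass conservation and Jensen's inequality now give
\begin{equation}\label{tail}
\|g\|_{L^\infty_tL^1_{x,v}}+\int_0^T\!\!\iint\frac{|\nabla_vg|^2}{1+g}\le\eta_m:=\iint_{\{f_e^\ini>m\}}\big(\e^2H(f_e^\ini)+(1+3T)f_e^\ini\big).
\end{equation}
By \eqref{data}, $\eta_0<\infty$ and $\eta_m\to0$.

Along a diagonal subsequence, $g^{k,l}\rightharpoonup g^l$ weakly in $L^1$ for each $l$. By convexity, \eqref{tail} holds for $g^l-g^m$. In particular, $g^l$ increases to $f_e$ and converges in $L^\infty_tL^1_{x,v}$. For finite $l$, the function $g^l$ is bounded, and $\nabla_vg^l\in L^2$ by \eqref{tail} with $m=0$. Passing to the limit as for the ions, $g^l$ solves the linear electron equation with coefficients $v\wedge B,\nabla_x\phi$ and datum $\min(f_e^\ini,l)$.

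Lemma \ref{chain} applies to $G_l=g^l+\lambda M$. It shows that $g^l$ satisfies \eqref{ren} for all $\lambda\ge0$ and all admissible $\beta$. It also shows, by uniform convergence, that $f_e\in C([0,T);L^1_\loc)$ and $f_e(0)=f_e^\ini$.

\medskip\noindent\textbf{Step 4: the limit $l\to\infty$.} Put $\sigma_l=\sqrt{1+g^l}$ and, for $l>m$, write
\[
\frac{\nabla_vg^l}{\sigma_l}=\frac{\nabla_vg^m}{\sigma_l}+\frac{\nabla_v(g^l-g^m)}{\sigma_l}.
\]
For fixed $m$, the first term on the right converges in $L^2$ by dominated convergence. The second has norm at most $\sqrt{\eta_m}$ by \eqref{tail}. Thus $\nabla_vg^l/\sigma_l=2\nabla_v\sigma_l$ is Cauchy in $L^2$, and its limit is $2\nabla_v\sqrt{1+f_e}$. Consequently $J(g^l)/\sigma_l$ and $\nabla_vG_l/\sigma_l$ converge in $L^2_\loc$. The factors $\sigma_l\beta'(G_l)$ and $\sigma_l^2\beta''(G_l)$ are bounded and converge almost everywhere, and $\beta$ is Lipschitz. Every term of \eqref{ren} therefore passes to the limit, including the initial datum.

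Finally, if $\lambda>0$, then $G\ge\lambda M$ is bounded below on the support of a test function. There the square root agrees with an admissible $\beta$. All the conditions of Definitions \ref{D1} and \ref{D2} are proved.
\end{proof}

\section{Compactness of the family of solutions}\label{s4}

Consider free energy solutions with $\e\le1$. Constants are now independent of $\e$. Write
\[
\av g=\int gM\,dv,\qquad\|g\|_M^2=\int_Q\av{|g|^2}\,dx\,dt.
\]
For $g\in H^1(M\,dv)$, integration by parts and the Gaussian Poincar\'e inequality read
\begin{equation}\label{gauss}
\av{vg}=\av{\nabla_vg},\qquad\av{|g-\av g|^2}\le\av{|\nabla_vg|^2}.
\end{equation}
The inequality follows by expanding $g$ in Hermite polynomials. We introduce
\[
w=\sqrt{1+f_e/M},\qquad h=\frac1\e\nabla_vw,\qquad u=\av w,\qquad q=\av h,\qquad\gamma(s)=\frac12\Big(s-\frac1s\Big).
\]
Note that $w,u\ge1$, that $u^2\le\av{w^2}=1+n_e$, and that $0\le\gamma'\le1$ on $[1,\infty)$. We have
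\begin{equation}\label{flux}
J(f_e)=M\nabla_v(w^2)=2\e whM,\qquad\text{hence}\qquad j_e=2\av{wh}.
\end{equation}
Since $w^2M\ge f_e$, this gives $4\|h\|_M^2\le\int_0^TD$. By \eqref{unif} and \eqref{gauss},
\begin{equation}\label{key}
\|q\|_{L^2(Q)}\le\|h\|_M\le C,\qquad\|w-u\|_M\le C\e.
\end{equation}

\begin{prop}[Moment equations]\label{moments}
The distributions $\partial_tu+\nabla_x\cdot q$ are bounded in $L^1(Q)$, and
\begin{equation}\label{mom}
\nabla_xu-\gamma(u)\nabla_x\phi+Aq=\dv R+F,
\end{equation}
where $R\to0$ in $L^2(Q)$ and $F\to0$ in $L^1_\loc$ as $\e\to0$.
\end{prop}

\begin{proof}
Take $\lambda=1$ and $\beta(s)=\sqrt s$ in \eqref{ren}. By \eqref{flux},
\[
\beta(G)=w\sqrt M,\qquad\sqrt M\beta'(G)=\frac1{2w},\qquad\frac{\nabla_vf_e}{2w}=\big(\e h-v\gamma(w)\big)M.
\]
Integrate \eqref{ren} in $v$ against $\psi\sqrt M$, with $\psi\in C_c^\infty(\R^3)$. The two collision terms give
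\[
-\frac1\e\int\nabla_v\Big(\frac\psi{2w}\Big)\cdot J(f_e)\,dv=-\av{h\cdot\nabla\psi}+\e\av{\psi|h|^2/w}.
\]
Since $(v\wedge B)\cdot v=0$, the magnetic term gives $\av{\psi\,v\cdot(B\wedge h)}$. Now $h$ is a gradient in $v$, so $\nabla_v\cdot(B\wedge h)=0$. Testing this identity with $\psi M$ shows that the magnetic term equals $-\av{(h\wedge B)\cdot\nabla\psi}$. Altogether,
\begin{equation}\label{W}
\e\partial_t\av{\psi w}+\nabla_x\cdot\av{v\psi w}-\nabla_x\phi\cdot\av{v\psi\gamma(w)}+\av{Ah\cdot\nabla\psi}=\e\av{\psi\mu},
\end{equation}
where $\mu=|h|^2/w-h\cdot\nabla_x\phi$. Because $w\ge1$, estimate \eqref{key} and the $L^2$ bound on the field give $\int_Q\av{|\mu|}\le C$. By dominated convergence, \eqref{W} extends to all smooth $\psi$ that are bounded and have bounded gradient.

First take $\psi=1$. Using \eqref{gauss} and dividing by $\e$, we get
\[
\partial_tu+\nabla_x\cdot q=\av\mu+\nabla_x\phi\cdot\av{\gamma'(w)h},
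\]
which is bounded in $L^1(Q)$.

Next take $\psi=e^{\e/2}\e^{-1/2}\sin(\sqrt\e\,v_k)$, a bounded substitute for $v_k$. With $\mathbf e_k$ the $k$-th basis vector,
\[
\av\psi=0,\qquad\av{v\psi}=\av{\nabla\psi}=\mathbf e_k,\qquad|\psi|\le2\min(|v|,\e^{-1/2}),\qquad\av{|\nabla\psi-\mathbf e_k|^2}\to0.
\]
Thus \eqref{W} is the $k$-th component of \eqref{mom}, with
\[
\begin{aligned}
R_k&=-\big(\e\av{\psi(w-u)},\ \av{v\psi(w-u)}\big),\\
F_k&=\nabla_x\phi\cdot\av{v\psi(\gamma(w)-\gamma(u))}-\av{Ah\cdot(\nabla\psi-\mathbf e_k)}+\e\av{\psi\mu}.
\end{aligned}
\]
By \eqref{key} and the Cauchy-Schwarz inequality, $R_k=O(\e)$ in $L^2(Q)$. The three terms of $F_k$ are respectively $O(\e)$ in $L^1(Q)$, $o(1)$ in $L^2(Q)$ and $O(\sqrt\e)$ in $L^1(Q)$.
\end{proof}

The velocity variable plays no further role in the compactness argument.

\begin{lem}\label{ell}
Let the sequences $u^\e,q^\e$ be bounded in $L^2_\loc$, and let $R^\e\to0$ in $L^2_\loc$. Assume that
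\[
a^\e=\partial_tu^\e+\nabla_x\cdot q^\e\qquad\text{and}\qquad b^\e=\nabla_xu^\e-\dv R^\e
\]
are bounded in $L^1_\loc$. Then a subsequence of $u^\e$ converges almost everywhere in $Q$.
\end{lem}

\begin{proof}
The assumptions are preserved when $u^\e,q^\e,R^\e$ are multiplied by a function in $C_c^\infty(Q)$. So we may suppose that they are supported in a fixed compact set $\Omega\subset\R^4$, and it suffices to prove that $u^\e$ is relatively compact in $L^1(\Omega)$.

For $0<\delta<1$, let $L=1-\delta^2\partial_t^2-\Delta_x$. Then
\[
u^\e=L^{-1}\big(u^\e-\delta^2\partial_ta^\e-\nabla_x\cdot b^\e\big)+L^{-1}\big(\delta^2\partial_t\nabla_x\cdot q^\e-\nabla_x\cdot\dv R^\e\big).
\]
The operator $L^{-1}=\int_0^\infty e^{-sL}ds$ is convolution with a rescaled Bessel kernel, which lies in $W^{1,1}(\R^4)$. The first term is thus a sum of convolutions of fixed $L^1$ functions with bounded sequences in $L^1$. By the Kolmogorov-Riesz criterion, it is relatively compact in $L^1(\Omega)$. For the second term, the symbols satisfy
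\[
\frac{\delta^2|\tau||\xi|}{1+\delta^2\tau^2+|\xi|^2}\le\delta,\qquad\frac{|\xi|\,|(\tau,\xi)|}{1+\delta^2\tau^2+|\xi|^2}\le\frac1\delta.
\]
By Plancherel's theorem, its $L^2$ norm is at most $\delta\|q^\e\|_2+\delta^{-1}\|R^\e\|_2\le C\delta+o(1)$. As $\delta$ is arbitrary, the sequence $u^\e$ is totally bounded in $L^1(\Omega)$.
\end{proof}

\section{Taking limits in the moment equations}\label{s5}

\begin{prop}\label{limit}
Along a subsequence, the convergences of Theorem \ref{main} hold, with $\phi=\Phi*(n_i-n_e)$, and $f_i$ solves the ion equation with datum $f_i^\ini$. Moreover, there is $q\in L^2(Q)$ such that $u=\sqrt{1+n_e}$ satisfies
\begin{equation}\label{uq}
\partial_tn_e+\nabla_x\cdot(2uq)=0,\qquad n_e(0)=n_e^\ini,\qquad\nabla_xu-\gamma(u)\nabla_x\phi=-Aq.
\end{equation}
\end{prop}

\begin{proof}
Apply Lemma \ref{weak}. The total charge is zero, so \eqref{field} gives the convergence of the field in $L^\infty_tL^p_x$ for $1<p<3/2$. Interpolation with the bound in $L^\infty_tL^2_x$ extends it to $1<p<2$. The bounded sequence $f_i^\e$ converges weakly-$\star$, so the ion equation passes to the limit.

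By Proposition \ref{moments}, Lemma \ref{ell} applies, since $\gamma(u^\e)\nabla_x\phi^\e$ and $Aq^\e$ are bounded in $L^1_\loc$. In view of \eqref{key}, we may assume that $u^\e$ and $w^\e$ converge almost everywhere to the same function $u(t,x)$, and that $q^\e\rightharpoonup q$ in $L^2(Q)$. Then
\[
f_e^\e=\big((w^\e)^2-1\big)M\longrightarrow(u^2-1)M\quad\text{almost everywhere.}
\]
The sequence $f_e^\e$ also converges weakly in $L^1$, so it converges strongly by Vitali's theorem, and $n_e=u^2-1$. As $|a-b|^2\le|a^2-b^2|$ for $a,b\ge0$,
\[
\|u^\e-u\|_{L^2(Q)}^2\le\|w^\e-u\|_M^2\le\|f_e^\e-n_eM\|_{L^1}\longrightarrow0.
\]
It follows that $j_e^\e=2uq^\e+2\av{(w^\e-u)h^\e}$ converges to $2uq$ weakly in $L^1_\loc$. Likewise $\gamma(u^\e)\nabla_x\phi^\e\rightharpoonup\gamma(u)\nabla_x\phi$, because $\nabla_x\phi^\e$ converges weakly in $L^2(Q)$. Passing to the limit in \eqref{cont} and \eqref{mom} gives \eqref{uq}.
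\end{proof}

\begin{rema}\label{p1}
The fields need not converge in $L^2(0,T;L^1(\R^3))$. Take data with $\iint vf_e^\ini\ne0$ and the solutions of Proposition \ref{exist}. By \eqref{cont}, \eqref{unif} and continuity at $t=0$, the dipole moment $d^\e(t)=\int x(n_i^\e-n_e^\e)\,dx$ has initial slope $\iint v(f_i^\ini-\e^{-1}f_e^\ini)$. For $\e\ne\e'$, the vector $d=d^\e(t)-d^{\e'}(t)$ is therefore nonzero for small $t>0$. The Fourier transform of $\nabla_x(\phi^\e-\phi^{\e'})(t)$ equals $\xi(\xi\cdot d)/|\xi|^2+o(1)$ as $\xi\to0$. It is discontinuous at the origin, so this difference of fields is not integrable.
\end{rema}

\section{Regularity of the limit}\label{s6}

It remains to multiply the last equation of \eqref{uq} by $2u$. The following estimate, at fixed time, allows this.

\begin{lem}\label{reg}
Let $0\le n_i,n_e\in L^1(\R^3)$, with $n_i\in L^{5/3}$ and $-\Delta\phi=n_i-n_e$. Assume that $z\ge0$, that $z,\nabla\phi,Y\in L^2(\R^3)$, and that $\nabla z=\frac12z\nabla\phi+Y$. Then
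\[
\|\nabla z\|_2\le2\|Y\|_2+C\|n_i\|_{5/3}^5\|z\|_2.
\]
\end{lem}

\begin{proof}
The equation shows that $z\in W^{1,1}_\loc$. The truncation $z_k=\min(z,k)$ has gradient $\mathbf 1_{z<k}(\frac12z_k\nabla\phi+Y)$, which lies in $L^2$. Hence $z_k^2\in H^1\cap L^\infty$, and it is a valid test function for the Poisson equation. With $X=\|\nabla z_k\|_2$,
\[
X^2=\frac14\int\nabla(z_k^2)\cdot\nabla\phi+\int Y\cdot\nabla z_k=\frac14\int z_k^2(n_i-n_e)+\int Y\cdot\nabla z_k.
\]
Discard the term containing $n_e$, which is non-positive. The H\"older and Sobolev inequalities give
\[
\int z_k^2n_i\le\|n_i\|_{5/3}\|z_k\|_2^{1/5}\|z_k\|_6^{9/5}\le C\|n_i\|_{5/3}\|z\|_2^{1/5}X^{9/5}.
\]
Thus either $X\le2\|Y\|_2$ or $X^{1/5}\le C\|n_i\|_{5/3}\|z\|_2^{1/5}$. Let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence is Proposition \ref{exist}, and the convergences are in Proposition \ref{limit}. The limit inherits the bounds on the masses, on $f_i$ in $L^\infty$, on $n_i$ in $L^\infty_tL^{5/3}_x$ and on $\nabla_x\phi$ in $L^\infty_tL^2_x$. The time continuity of $n_e$ comes from Lemma \ref{weak}, and that of $f_i$ from its equation.

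Put $z=u-1\ge0$. Then $z^2\le n_e$, so $z\in L^\infty_tL^2_x$. The last equation of \eqref{uq} reads
\[
\nabla_xz=\frac12z\nabla_x\phi+Y,\qquad Y=\frac12\Big(1-\frac1u\Big)\nabla_x\phi-Aq\in L^2(Q).
\]
Lemma \ref{reg}, applied at almost every time, gives $\nabla_xu\in L^2(Q)$. Hence all three terms of $\nabla_xu-\gamma(u)\nabla_x\phi=-Aq$ are in $L^2(Q)$, and we may multiply by $2u\in L^2_\loc$. Since $2u\nabla_xu=\nabla_xn_e$ and $2u\gamma(u)=n_e$, the current $j_e=2uq$ satisfies
\[
\nabla_xn_e-n_e\nabla_x\phi=-Aj_e,
\]
with each term in $L^1_\loc$. Together with \eqref{uq}, this shows that $(f_i,n_e,\phi)$ is a weak solution of \eqref{lim}.
\end{proof}

\end{document}
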